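\documentclass[aps,prb,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{The unique causal quantum friction law with exact regression
of thermal fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all passive friction laws for which the equilibrium
correlation function of a quantum observable obeys the same equation as
its mean value. For the symmetrized correlation function there is exactly
one, up to its strength: the dissipative part of the inverse
susceptibility must be proportional to $\tanh(\hbar\omega/2kT)$. For the
Nyquist spectrum, which omits the zero-point term, there is none. The law
is causal, needs no cutoff, and becomes viscous friction as $\hbar\to0$.
With it the regression and fluctuation-dissipation theorems hold together
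at every positive temperature and coupling, and regression remains exact
for anharmonic, driven and measured systems. Exact regression also forces
correlations to decay at a rate below $\pi kT/\hbar$, and this bound is
sharp.
\end{abstract}
\pacs{05.40.-a, 05.30.-d, 03.65.Yz}
\maketitle

A classical oscillator of unit mass and frequency $\omega_s>0$, placed in
a viscous medium at temperature $T$, moves according to
\begin{equation}
A_t x\equiv\ddot x+\gamma\dot x+\omega_s^2x=f(t),
\label{cl}
\end{equation}
with $\av{f(t)f(t')}=D\delta(t-t')$ and $D=2\gamma kT$. We use the
transform $\int dt\,e^{i\omega t}$, which turns $A_t$ into a factor
$A(\omega)$. The susceptibility is $\alpha(\omega)=1/A(\omega)$, the
response function is its inverse transform $\alpha(t)$, and the friction
law is described by $J(\omega)=-\im A(\omega)$, here equal to
$\gamma\omega$. The correlation function $C(t)$ of $x$ and its spectrum
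$S(\omega)$ obey two theorems. One is the fluctuation-dissipation theorem
(FDT),
\begin{equation}
S(\omega)=g(\omega)\im\alpha(\omega),
\label{fdt}
\end{equation}
with $g=2kT/\omega$. The other is Onsager's regression
theorem~\cite{onsager}, by which $C$ solves the macroscopic equation:
\begin{equation}
A_tC(t)=0\qquad(t>0).
\label{reg}
\end{equation}
In quantum theory $g$ depends on operator ordering. With
$\beta=\hbar/kT$, the family
\begin{equation}
g^\mu(\omega)=2\hbar\sgn(\omega)
\Big[\frac{1}{e^{\beta|\omega|}-1}+\mu\Big]
\label{gmu}
\end{equation}
contains the Nyquist form~\cite{nyquist} at $\mu=0$. At $\mu=1/2$ it gives
the Callen-Welton form~\cite{callen}, $g=\hbar\coth(\beta\omega/2)$, which
belongs to the symmetrized product $X\circ B=(XB+BX)/2$.

The two theorems are generally regarded as incompatible when $\hbar\ne0$.
Talkner~\cite{talkner} and Ford and O'Connell~\cite{ford96} derived the
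failure of regression from the conditions of thermal equilibrium, leaving
the formula of Lax~\cite{lax} as a weak-coupling approximation. Shimizu
and Fujikura~\cite{shimizu} extended this conclusion to measured
fluctuations. One response has been to amend the regression statement.
Reimann and Eidecker-Dunkel~\cite{reimann} add an infinite series of time
derivatives, in linear response. Khan, Agarwalla and Jain~\cite{khan} add
source terms that restore thermal consistency to second order in the
coupling.

A second response, due to Shiktorov and co-workers, is to keep
Eq.~(\ref{reg}) and amend the friction. They formulated Eq.~(\ref{reg})
for a general convolution operator $A_t$, whose memory extends over the
whole past, and observed that it forbids poles in the spectrum of the
Langevin force~\cite{shik00}. They then proposed~\cite{shik03} to take
$\mu=0$ and $J=(2\gamma/\beta)\sinh(\beta\omega/2)$, which vanishes at the
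Matsubara frequencies $2\pi in/\beta$. This law does not reach its goal.
It makes both $\alpha(\omega)$ and $A(\omega)S(\omega)$ decay
exponentially, so $\alpha(t)$ and $A_tC(t)$ are nonzero real-analytic
functions, and neither can vanish on a half-line. The response therefore
precedes the force, and Eq.~(\ref{reg}) fails.

In this letter we solve the problem posed by the second approach. The
solution is obtained from Eq.~(\ref{cl}) in two steps: (i) the viscous
force is given a thermal memory,
\begin{gather}
\gamma\dot x\ \to\ \int_0^\infty\Gamma(s)\,\dot x(t-s)\,ds,\nonumber\\
\Gamma(s)=\frac{4\gamma}{\pi\beta}\ln\coth\frac{\pi s}{2\beta},
\label{law}
\end{gather}
for which
\begin{equation}
J(\omega)=\frac{2\gamma}{\beta}\tanh\frac{\beta\omega}{2};
\label{J}
\end{equation}
and (ii) the Langevin force becomes a Gaussian operator with
\begin{align}
\av{f(t)\circ f(t')}&=D\,\delta(t-t'),\nonumber\\
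[f(t),f(t')]&=i\hbar\,\partial_t\Gamma(|t-t'|).
\label{noise}
\end{align}
We prove three statements, for every $T>0$ and with no weak-coupling
approximation.

(A) Consider a damped observable of any quantum system in equilibrium,
with an integrable fluctuation spectrum. Its symmetrized correlation
function satisfies Eq.~(\ref{reg}) if and only if Eq.~(\ref{J}) holds for
some $\gamma>0$. Its Nyquist and unsymmetrized correlation functions never
do.

(B) Add to the oscillator defined by Eqs.~(\ref{law}) and (\ref{noise}) a
bounded interaction $W$, exerting a bounded force $-W'$. It may describe
anharmonicity, driving or detectors. For every bounded observable $B$ of
the history up to time $t'$,
\begin{equation}
A_t\av{x(t)\circ B}+\av{W'(t)\circ B}=0\qquad(t>t').
\label{main}
\end{equation}
The case $B=1$ is the equation for the mean value. Equation~(\ref{main})
holds both after $W$ is switched on and in the exact Gibbs state of the
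anharmonic system.

(C) In the setting of (A), with finite static susceptibility,
Eq.~(\ref{reg}) and $C(t)=O(e^{-\lambda|t|})$ imply
\begin{equation}
\lambda<\pi kT/\hbar .
\label{planck}
\end{equation}
The constant $\pi$ cannot be lowered.

The function (\ref{J}) is itself familiar. Together with the digamma
function that appears below, it describes resonant absorption by two-level
defects in glasses~\cite{phillips}. The same $\tanh$ factor occurs in the
theory of spin baths~\cite{caldeira,makri} and has been used to avoid
Matsubara sums in bath correlation functions~\cite{dattani}. Our
contribution consists of statements (A)--(C).

{\it Passivity and the regression condition.}
By Kubo's formula, an equilibrium susceptibility has the form
$\alpha(z)=\int_0^\infty d\rho(\omega)/(\omega^2-z^2)$ with a positive
measure $\rho$. Hence the impedance $Z(z)=A(z)/(-iz)$ is analytic and has
positive real part for $\im z>0$, and $Z(-z^*)=Z(z)^*$. A law with these
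properties is called passive~\cite{flo}, and we assume nothing else about
the dynamics. By the theorems of Herglotz and Fatou~\cite{koosis}, $Z$ has
finite nonzero boundary values almost everywhere, and
$\re Z=J/\omega\ge0$ satisfies
\begin{equation}
\int_{-\infty}^\infty\frac{J(\omega)\,d\omega}{\omega(1+\omega^2)}<\infty .
\label{herg}
\end{equation}
The function $J$ is odd. We call the observable damped if $J$ does not
vanish almost everywhere.

To treat all orderings together, let $g$ be any real function with
$\omega g>0$ and $|g|\le{\rm const}\,(1+1/|\omega|)$, and let the spectrum
(\ref{fdt}) be integrable. Define
\begin{equation}
R=AS,\qquad Y=A(-\omega)R=|A|^2S=gJ .
\label{RY}
\end{equation}
Here $R$ is the transform of $A_tC$, and $Y\ge0$ is the spectrum of the
Langevin force. By Eq.~(\ref{herg}), $Y/(1+|\omega|)^3$ is integrable. So
is $R/(1+|\omega|)^3$, because $|R|=\sqrt{SY}\le(S+Y)/2$. Thus $A_tC$ is a
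well-defined tempered distribution. We claim that
\begin{equation}
\text{Eq.~(\ref{reg})}\quad\Longleftrightarrow\quad
g(\omega)J(\omega)={\rm const}.
\label{crit}
\end{equation}

Let $P(\omega)/(\omega-i)^n$ be integrable for some $n$. We call $P$
advanced if its inverse transform vanishes for $t>0$. By the Paley-Wiener
characterization~\cite{koosis}, this means that $P/(\omega-i)^n$ lies in
the Hardy space $H^1$ of the lower half-plane. The property therefore
survives multiplication by $\omega$ and by functions bounded and analytic
in that half-plane. It also survives dominated limits, since these
converge as distributions.

Suppose that Eq.~(\ref{reg}) holds, so that $R$ is advanced. For
$\epsilon>0$ the function $Z(-z)/[1+\epsilon Z(-z)]$ is analytic in the
lower half-plane and bounded there by $1/\epsilon$. Hence
\begin{equation}
\frac{i\omega Z(-\omega)}{1+\epsilon Z(-\omega)}\,R(\omega)
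=\frac{Y(\omega)}{1+\epsilon Z(-\omega)}
\end{equation}
is advanced. Its modulus is at most $Y$, so letting $\epsilon\to0$ shows
that $Y$ is advanced. Since $Y$ is real, its inverse transform vanishes
for $t<0$ as well. It is thus supported at $t=0$, and $Y$ is a polynomial.
Integrability of $Y/(1+|\omega|)^3$ limits the degree to one, and $Y\ge0$
leaves only a constant.

Conversely, let $Y=D>0$. Then $i\omega R=D/Z(-\omega)$ is the dominated
limit of the bounded analytic functions $D/[Z(-\omega)+\epsilon]$, and so
is advanced. Therefore $A_tC$ is constant for $t>0$. Since $|R|^2=DS$ is
integrable, $A_tC$ is square integrable and the constant is zero. The case
$Y=0$ is trivial, and Eq.~(\ref{crit}) is proved.

For a damped observable the only candidate is thus $J=D/g$ with $D>0$. The
classical factor $g=2kT/\omega$ returns viscous friction, with
$\gamma=D/2kT$. The Callen-Welton factor returns Eq.~(\ref{J}), which is
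in this precise sense the quantum counterpart of the viscous law. The
Nyquist factor would require $|J|\propto e^{\beta|\omega|}-1$, in
violation of Eq.~(\ref{herg}). The unsymmetrized function $\av{x(t)x(0)}$
has $g=2\hbar/(1-e^{-\beta\omega})$, for which $D/g$ is not odd. This
proves (A). The two negative results hold for arbitrary memory. They are
related to the observation of Lewis and Thomas~\cite{lewis} that thermal
quantum noise is deterministic in the sense of prediction theory.

An integrable friction kernel, with or without an instantaneous part, is
fixed by its cosine transform $J/\omega$, so the kernel is unique too. The
criterion also fixes the free parameter in Eq.~(\ref{gmu}). For $\mu>0$
the candidate law has
\begin{equation}
J/\omega=\gamma\big[1-(\mu-\tfrac12)\beta|\omega|+O(\omega^2)\big].
\end{equation}
A cusp at $\omega=0$ is incompatible with $\int s|\Gamma(s)|ds<\infty$.
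Regression with a finite memory time therefore requires exactly the
zero-point term $\mu=1/2$. Note finally that cancelling the Matsubara
poles is not sufficient. The passive law
$J\propto\sinh(\beta\omega/2)e^{-\omega^2/\omega_c^2}$ gives an entire
symmetrized force spectrum, yet violates Eq.~(\ref{crit}).

{\it The operator Langevin scheme.}
We now show that the candidate defines a consistent quantum dynamics.
Expanding the logarithm in Eq.~(\ref{law}) gives
\begin{equation}
\Gamma(s)=\sum_{n=0}^\infty c_ne^{-\nu_ns},\quad
\nu_n=\frac{(2n+1)\pi}{\beta},\quad c_n=\frac{8\gamma}{\beta^2\nu_n}.
\end{equation}
The kernel is positive, with integral $\sum c_n/\nu_n=\gamma$ and first
moment $\sum c_n/\nu_n^2=7\zeta(3)\gamma\beta/\pi^3$. The friction force
thus tends to $\gamma\dot x$ as $\hbar\to0$. In terms of the digamma
function $\psi$,
\begin{align}
A(z)&=\omega_s^2-z^2+\frac{8\gamma}{\beta^2}\sum_{n=0}^\infty
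\Big(\frac1{\nu_n}-\frac1{\nu_n-iz}\Big)\label{A}\\
&=\omega_s^2-z^2+\frac{4\gamma}{\pi\beta}
\Big[\psi\Big(\frac12-\frac{i\beta z}{2\pi}\Big)
-\psi\Big(\frac12\Big)\Big].\nonumber
\end{align}
Equation~(\ref{J}) follows from the expansion
$\tanh(\beta\omega/2)=(4/\beta)\sum_n\omega/(\omega^2+\nu_n^2)$.

With $p=-iz$ we have $Z=p+\omega_s^2/p+\sum c_n/(p+\nu_n)$. Each term has
positive real part for $\re p>0$, so the law is passive and $A$ has no
zeros for $\im z>0$. It has none on the real axis either, since
$A(0)=\omega_s^2$ and $J\ne0$ elsewhere. Moreover $A=-z^2+O(\ln|z|)$ at
large $|z|$ in every half-plane $\im z\ge-\lambda$ with
$\lambda<\pi/\beta$. Hence $\alpha(z)$ is analytic down to some distance
below the real axis, and equals $-z^{-2}+O(|z|^{-3})$ there. It follows
that $\alpha(t)=0$ for $t\le0$, that $\dot\alpha(0^+)=1$, and that
$\alpha(t)$ and $\dot\alpha(t)$ decay exponentially.

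For a passive kernel, $A_tx=f$ is the Heisenberg equation of the
independent-oscillator model of a heat bath~\cite{flo}. In terms of
incoming bosonic modes $b_\omega$ the total Hamiltonian is
$\int_0^\infty\hbar\omega\,b_\omega^\dagger b_\omega\,d\omega$, and
\begin{align}
f(t)&=\int_0^\infty\!d\omega\sqrt{\hbar J(\omega)/\pi}\,
\big(b_\omega e^{-i\omega t}+b_\omega^\dagger e^{i\omega t}\big),
\nonumber\\
x_0(t)&=\int_{-\infty}^t\alpha(t-s)f(s)\,ds .
\end{align}
The subscript marks the harmonic case. In the thermal state the
symmetrized spectrum of $f$ is $\hbar J\coth(\beta\omega/2)=D$. The
transform of its commutator is $2\hbar J$, while that of $\Gamma(|t|)$ is
$2J/\omega$. This gives Eq.~(\ref{noise}). Since $J|\alpha|^2=\im\alpha$,
we also obtain
\begin{gather}
[x_0(t),x_0(s)]=-i\hbar\,[\alpha(t-s)-\alpha(s-t)],
\label{comm}\\
C(t)=D\int_0^\infty\alpha(t+s)\,\alpha(s)\,ds .
\label{C}
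\end{gather}

By Eq.~(\ref{comm}), $[x_0(t),\dot x_0(t)]=i\hbar$ at all times.
Equation~(\ref{C}) gives $S=D|\alpha|^2$, which is the Callen-Welton FDT,
and $A_tC=D\alpha(-t)$, which implies regression. In the lower half-plane
$S=D\alpha(\omega)\alpha(-\omega)$ has only the poles of $\alpha$, and $J$
vanishes at all Matsubara frequencies, as required in Ref.~\cite{shik03}.
The variance $\av{\dot x_0^2}=D\int\dot\alpha^2dt$ is finite without a
cutoff, whereas for viscous friction it diverges~\cite{grabert}. The
Nyquist formula keeps its meaning as the emission spectrum,
$g^0\im\alpha=2D|\alpha|^2/(e^{\beta|\omega|}+1)$.

The temperature dependence of the law need not be tuned by hand. A force
$\sum_j\kappa_j\sigma_j^x$ exerted by free two-level systems with
splittings $\hbar\omega_j$ has the symmetrized correlation
$\sum_j\kappa_j^2\cos\omega_jt$ at every temperature. This is white if the
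weights $\kappa_j^2$ are spread uniformly in frequency. In the limit of
many weakly coupled units such a bath acts as an oscillator bath with the
same correlations~\cite{caldeira,makri}, and so realizes Eq.~(\ref{J})
with $\gamma=D/2kT$. If the spectrum $Y$ is only approximately flat, the
identity $R=D\alpha(-\omega)+(Y-D)\alpha(-\omega)$ bounds the error for a
damped oscillator:
\begin{equation}
|A_tC(t)|\le\int\frac{d\omega}{2\pi}\,|Y(\omega)-D|\,|\alpha(\omega)|
\qquad(t>0).
\end{equation}

{\it Regression under driving and measurement.}
Let an arbitrary apparatus be initially uncorrelated with the thermal
oscillator and its bath. From $t=0$ on, add to the Hamiltonian a finite
sum $W=\sum_aw_a(x,t)K_a$. The $K_a$ are bounded Hermitian operators of
the apparatus, possibly including the identity. The real functions $w_a$
and $\partial_xw_a$ are continuous and bounded, but need not be small.

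As in Maassen's treatment of the anharmonic Langevin
equation~\cite{maassen}, we solve $i\hbar\dot U=W(x_0(t),t)U$ with
$U(0)=1$ by the norm-convergent Dyson series. The Heisenberg operators are
$x(t)=U^\dagger x_0(t)U$ and $W'(t)=U^\dagger\partial_xW(x_0(t),t)U$.
Because the commutator (\ref{comm}) is a number, differentiating
$U^\dagger(s)x_0(t)U(s)$ in $s$ and integrating gives
\begin{equation}
x(t)=x_0(t)-\int_0^t[\alpha(t-s)-\alpha(s-t)]\,W'(s)\,ds .
\label{x}
\end{equation}
Here $W'=0$ at negative times, so the term $\alpha(s-t)$ does not
contribute. Applying $A_t$ yields
\begin{equation}
A_tx(t)+W'(t)=f(t).
\label{qle}
\end{equation}

For real square-integrable $u$ write $f(u)=\int u(t)f(t)dt$, so that
$\av{e^{if(u)}}=e^{-D\|u\|^2/2}$ with $\|u\|^2=\int u^2dt$. Let
$\mathcal M_{t'}$ be the von Neumann algebra generated by the apparatus
operators and by all $e^{if(v)}$ with $v$ vanishing after $t'$. Since
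$\alpha$ is causal, it contains the bounded functions of $x_0(s)$ for
$s\le t'$, and hence $U(s)$. By Eq.~(\ref{x}) it contains all bounded
functions of $x(s)$, $\dot x(s)$ and the apparatus observables at times
$s\le t'$, together with their products in any order. This is what we mean
by the history up to $t'$.

Let $u$ vanish before $t'$. We claim that
\begin{equation}
\av{e^{if(u)/2}\,B\,e^{if(u)/2}}=e^{-D\|u\|^2/2}\,\av B
\label{indep}
\end{equation}
for all $B\in\mathcal M_{t'}$. First take $B=Ke^{if(v)}$, with $K$ an
apparatus operator. The two commutator phases cancel in
\begin{equation}
e^{if(u)/2}e^{if(v)}e^{if(u)/2}=e^{if(u+v)},
\end{equation}
and $\|u+v\|^2=\|u\|^2+\|v\|^2$ because the supports do not overlap. This
gives Eq.~(\ref{indep}) for such $B$. Their linear combinations are
ultraweakly dense in $\mathcal M_{t'}$, and both sides are ultraweakly
continuous in $B$, so the claim follows. Thus the future force is
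independent of the entire past in symmetric ordering, although it does not
commute with it.

Replacing $u$ by $\epsilon u$ in Eq.~(\ref{indep}) and differentiating at
$\epsilon=0$ gives $\av{f(u)\circ B}=0$. With Eq.~(\ref{qle}) this is
Eq.~(\ref{main}), as an identity between distributions in $t$. Spectral
truncation extends it to self-adjoint $B$ of finite variance, such as
$B=x(t')$.

The result has a direct experimental meaning. Let $B$ project on a
permanent detector record completed by time $t'$, and put
$\bar x(t)=\av{x(t)\circ B}/\av B$. For $t>t'$ this is the mean position
in the runs that produced the record. For $t<t'$ it is the mean result of
a weak position measurement in the same runs~\cite{aav}. If $W=0$ after
$t'$, then $A_t\bar x=0$ for $t>t'$. An observed fluctuation therefore
regresses by the macroscopic law, however large it is and however strong
the measurement was.

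This equation can also be written in the time-local form used by Lax. With
the memory variables
$y_n(t)=c_n\int_0^\infty e^{-\nu_ns}\dot{\bar x}(t-s)ds$,
\begin{equation}
\ddot{\bar x}=-\omega_s^2\bar x-\sum_ny_n,\qquad
\dot y_n=c_n\dot{\bar x}-\nu_ny_n ,
\end{equation}
where the coefficients do not depend on $B$. Infinitely many variables are
necessary: a finite set would make $J$ rational, which (A) excludes.

{\it Regression in anharmonic equilibrium.}
To complete (B), omit the apparatus and let $W=w(x)$ act at all times. We
make no assumption of return to equilibrium. Let $\Omega$ be the vector
representing the harmonic thermal state. Araki's perturbation
theorem~\cite{bratteli} states that, for bounded $W$, the perturbed
dynamics has a stationary Gibbs (KMS) state at the same temperature,
represented by a unit vector $\Psi$ in the same Hilbert space.

Equation~(\ref{x}) now holds with $W'\ne0$ for both signs of $t$, and can
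be written
\begin{align}
x(t)&=x_0(t)-\int_0^\infty\alpha(t-s)W'(s)\,ds+\xi(t),\nonumber\\
\xi(t)&=-\int_{-\infty}^0\alpha(s-t)W'(s)\,ds .
\end{align}
The operator $\xi(t)$ vanishes for $t>0$, and
$\|\dot\xi\|\le\sup|w'|\int|\dot\alpha|dt$. Define
$F(t)=A_tx(t)+W'(t)$. For $t>0$,
\begin{equation}
F(t)-f(t)=\int_{-\infty}^0\Gamma(t-s)\,\dot\xi(s)\,ds ,
\label{Ff}
\end{equation}
which tends to zero in norm as $t\to\infty$.

Let $B$ be a finite product of bounded functions of $x(s)$ and $\dot x(s)$
at times $s\le t'$. Let $u$ be smooth, with compact support after $t'$.
Consider
\begin{equation}
\Delta=\av{e^{iF(u)/2}Be^{iF(u)/2}}_\Psi-e^{-D\|u\|^2/2}\av B_\Psi .
\end{equation}
By stationarity, $\Delta$ is unchanged if $u$ and $B$ are shifted forward
by a time $L$, into $u_L$ and $B_L$. For large $L$ all times in $B_L$ are
positive, so $B_L\in\mathcal M_{t'+L}$. By Eq.~(\ref{Ff}), replacing
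$F(u_L)$ by $f(u_L)$ causes an error that vanishes as $L\to\infty$.

Given $\epsilon>0$, choose a finite linear combination $G$ of operators
$e^{if(v)}$, with compactly supported $v$, such that
$\|\Psi-G\Omega\|<\epsilon$. Such vectors are dense. Replacing $\Psi$ by
$G\Omega$ changes $\Delta$ by at most $2\epsilon(2+\epsilon)\|B\|$,
uniformly in $L$. The commutator in Eq.~(\ref{noise}) decays at large time
separation, so $[e^{if(u_L)/2},G]\to0$ in norm, and likewise for
$G^\dagger$. After moving $G$ and $G^\dagger$ through the exponentials, we
are left with the difference of the two sides of Eq.~(\ref{indep}) for
$G^\dagger B_LG\in\mathcal M_{t'+L}$, which is zero. Letting $L\to\infty$
and then $\epsilon\to0$ gives $\Delta=0$.

By linearity and continuity this extends to the algebra generated by such
$B$. The case $B=1$ shows that $F(u)$ is Gaussian in the state $\Psi$. We
may therefore differentiate as before, and obtain
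$\av{F(u)\circ B}_\Psi=0$. The position has finite variance in this state,
since in the imaginary-time path integral a bounded $w$ multiplies its
Gaussian distribution by at most $e^{2\sup|w|/kT}$. Both terms of
Eq.~(\ref{main}) are thus defined, and (B) is proved.

{\it The slowest relaxation rate.}
Return to an arbitrary observable that satisfies Eq.~(\ref{reg}), and
hence Eq.~(\ref{J}). On the real axis $A^*=A+2iJ$, so Eq.~(\ref{RY}) reads
\begin{equation}
S\,A\,(A+2iJ)=D .
\label{fact}
\end{equation}
If $C=O(e^{-\lambda|t|})$, all three factors are analytic for
$0<\im z<\min(\lambda,\pi/\beta)$. An analytic function whose
nontangential boundary values vanish on a set of positive measure is
identically zero~\cite{koosis}. Hence Eq.~(\ref{fact}) holds throughout
this strip, and no factor can vanish there. At $z=iy$ the last factor is
the real function
\begin{equation}
A(iy)-\frac{4\gamma}{\beta}\tan\frac{\beta y}{2}.
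\end{equation}
As $y\to0$ it tends to the inverse static susceptibility, which is
positive. As $y\to\pi/\beta$ it tends to $-\infty$. It therefore vanishes
at some $y_0<\pi/\beta$, and $\lambda\le y_0$. This proves
Eq.~(\ref{planck}).

For sharpness, fix $\beta$ and $\lambda<\pi/\beta$, set $\gamma=4\omega_s$
in Eq.~(\ref{A}), and take $\omega_s$ large. At $z=\omega-ia$ with
$0\le a\le\lambda$,
\begin{align}
\im A&=\omega\Big[2a-\frac{8\gamma}{\beta^2}
\sum_n\frac1{(\nu_n-a)^2+\omega^2}\Big],\nonumber\\
\re A&=\omega_s^2-\omega^2+O\big(\omega_s\ln(2+\beta|\omega|)\big).
\end{align}
The subtracted term in the bracket is at least $J(\omega)/\omega$. A zero
of $A$ with $\omega\ne0$ thus requires $J(\omega)/\omega<2\pi/\beta$.
Since $\omega\coth(\beta\omega/2)\le|\omega|+2/\beta$, this implies
$|\omega|>4\omega_s/\pi-2/\beta$. For large $\omega_s$, $\re A$ is
negative at all such frequencies, and it is positive at $\omega=0$. Hence
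$A$ has no zeros for $\im z\ge-\lambda$. The spectrum $S=D/[A(z)A(-z)]$ is
then analytic and $O(|z|^{-4})$ for $|\im z|\le\lambda$, and shifting the
contour gives $C=O(e^{-\lambda|t|})$. This completes (C).

The rate $\pi kT/\hbar$ also appears in the work of Pappalardi, Foini and
Kurchan~\cite{pfk}, where the FDT limits the decay of the response that
accompanies a Lorentzian fluctuation spectrum. In that example the
correlation function may decay arbitrarily fast. Under exact regression
the bound applies to the correlation function itself.

In conclusion, causality, the FDT and the regression equation (\ref{reg})
can hold together in quantum theory, and they select a single friction
law. Specifically: (i) regression requires the $\tanh$ law for symmetrized
correlations and is impossible for the Nyquist spectrum; (ii) with this
law it is exact at all couplings, and persists under bounded
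anharmonicity, driving and measurement; (iii) its price is a memory of
duration $\hbar/kT$ and a relaxation mode slower than $\pi kT/\hbar$. Two
other versions of the regression hypothesis remain false, in agreement
with Refs.~\cite{talkner,ford96,shimizu,reimann}. The macroscopic equation
cannot be a finite set of memoryless linear equations. Nor is $C(t)$
proportional to the relaxation that follows the removal of a constant
force. By Eq.~(\ref{C}), it is instead exactly the relaxation that follows
the force $D\alpha(-t)$, which ends at $t=0$.

\end{document}
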